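\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar{\kappa}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Contagious McKean--Vlasov limits on general networks:\\ a percolation criterion and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the networks on which diffusions with instantaneous default contagion converge to their McKean--Vlasov limit. The system may be heterogeneous, it may carry a common noise, and the feedback may be strong enough to cause blow-ups. Among networks that obey a law of large numbers, the limit is valid if and only if a static bootstrap percolation on the network has no macroscopic cascade below its mean-field threshold. For regular graphs of diverging degree we also prove a dichotomy. Either the limit is valid for every interaction kernel, or seeds of density $e^{-c/\theta}$ already set off a macroscopic cascade at each small threshold $\theta$. In the second case there are smooth initial data for which the limit predicts arbitrarily small losses, while a fixed fraction of the particles default (almost all of them, on vertex-transitive graphs). The limit holds on all $d_n$-regular graphs exactly when $d_n/\log n\to\infty$, whereas on Erd\H{o}s--R\'enyi graphs any diverging degree suffices.
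\end{abstract}

\section{Introduction}

This paper concerns $n$ particles on the half-line, each standing for the distance to default of a financial institution. When particle $j$ reaches the origin, particle $i$ is pushed down at once, according to an exposure $A_{ij}\ge0$. Each particle has a type $z_i$, and the system reads
\begin{equation}\label{PS}
\begin{cases}
X_i(t)=\xi_i+Y_i(t)-F\Bigl(\displaystyle\int_{[0,t]} g(z_i,s)\,dL_i(s)\Bigr),\\[8pt]
L_i(t)=\displaystyle\sum_{j=1}^n A_{ij}\one_{\{\tau_j\le t\}},\qquad \tau_i=\inf\{t\ge0: X_i(t)\le 0\},\\[10pt]
Y_i(t)=\displaystyle\int_0^t b(z_i,s)\,ds+\int_0^t\sigma(z_i,s)\,dW_i(s),\qquad W_i=\rho B_0+\sqrt{1-\rho^2}\,B_i .
\end{cases}
\end{equation}
The Brownian motion $B_0$ is a common noise and the $B_i$ are idiosyncratic. If every particle has many small exposures, one expects to be able to replace $L_i$ by its mean given $B_0$. For a type distribution $\varpi$ and an interaction kernel $\kappa$, this leads to
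\begin{equation}\label{MV}
\begin{cases}
X_z(t)=\xi_z+Y_z(t)-F\Bigl(\displaystyle\int_{[0,t]} g(z,s)\,d\Lambda_z(s)\Bigr),\\[8pt]
\Lambda_z(t)=\displaystyle\int\kappa(z,\hat z)\,\P(\tau_{\hat z}\le t\mid B_0)\,d\varpi(\hat z),\qquad \tau_z=\inf\{t\ge0:X_z(t)\le0\},
\end{cases}
\end{equation}
where $(\xi_z,Y_z)$ belongs to a tagged particle of type $z$.

Feinstein and S{\o}jmark \cite{FS23} derived \eqref{MV}, in the sense of limit points, for types $z=(u,v)$ and the dense low-rank exposures $A_{ij}=u^j\cdot v^i/n$, $j\neq i$. With a single type and standard coefficients, \eqref{MV} is the probabilistic form of the supercooled Stefan problem. Real interbank networks are neither dense nor of low rank, and our question is for which matrices $A$ the passage from \eqref{PS} to \eqref{MV} is correct.

A law of large numbers for the losses $L_i$ turns out not to be enough. A vanishing fraction of the particles always suffer atypical losses. Since a cascade can run through arbitrarily many rounds in zero time, these few particles may bring down a positive fraction of the system. We call this \emph{nucleation}. We show that it is the only obstruction, and that it is detected by a percolation model which involves neither time nor Brownian motion. On regular graphs it is either absent or catastrophic.

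\subsection{The setting and structural conditions}

The types lie in a compact metric space $\Z$ with a probability measure $\varpi$, and $\kappa:\Z\times\Z\to[0,\infty)$ is continuous. We write
\[
Kf(z)=\int\kappa(z,\hat z)f(\hat z)\,d\varpi(\hat z),\qquad \bk=1\vee\max\kappa,\qquad A_i(V)=\sum_{j\in V}A_{ij}\quad\text{for }V\subset[n].
\]
A \emph{network} consists of the matrix $A$ and the types $z_1,\dots,z_n$, and it may be random. We consider sequences of networks with $n\to\infty$, possibly through a subset of the integers, and we suppress $n$ in the notation. The \emph{homogeneous} case is the one where $\Z$ is a point and $\kappa=1$.

\begin{assump}[Coefficients and initial laws]\label{A:model}
The function $F:[0,\infty)\to[0,\infty)$ is Lipschitz and non-decreasing with $F(0)=0$. The functions $b,g,\sigma,\partial_t\sigma$ are continuous on $\Z\times[0,\infty)$. We have $\sigma>0$ and $\rho\in[0,1)$, and each $g(z,\cdot)$ is non-negative and non-increasing. A particle of type $z$ has an initial density $V_0(x|z)\le C_0\min\{1,x^\beta\}$ on $(0,\infty)$, for constants $C_0,\beta>0$, and its distribution function $G_z(x)$ is continuous in $z$. Given the network, the $\xi_i$ are independent. The Brownian motions are independent of each other, of the network and of the $\xi_i$.
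\end{assump}

A choice of these data is called a \emph{model}. It is a \emph{Stefan model} if $b=0$, $\sigma=g=1$ and $F(x)=\alpha x$ for some $\alpha>0$.

For continuous $p:\Z\to[0,1]$, let $S_p\subset[n]$ be the random set which, given the network, contains each $j$ independently with probability $p(z_j)$.

\begin{assump}[Admissible networks]\label{A:net}
As $n\to\infty$:
\begin{enumerate}[\upshape(N1)]
\item $\frac1n\sum_i\delta_{z_i}\to\varpi$ weakly, in probability;
\item $\E\sum_i|A_i(S_p)-Kp(z_i)|=o(n)$ for every continuous $p:\Z\to[0,1]$;
\item $\E\sum_iA_i(V)=o(n)$ for any random sets $V\subset[n]$ with $\E|V|=o(n)$.
\end{enumerate}
\end{assump}

Condition (N2) is the law of large numbers behind \eqref{MV}. Condition (N3) says that no negligible group carries a macroscopic share of the exposures. In the homogeneous case, deterministic doubly stochastic matrices are admissible as soon as $\frac1n\sum_{i,j}A_{ij}^2\to0$. This includes all regular graphs of diverging degree.

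\subsection{Related literature}

On the complete graph, limits of \eqref{PS} and its variants were studied in \cite{DIRT15,NS19,CRS23}, and with common noise in \cite{LS21}. Uniqueness of physical solutions to the supercooled Stefan problem is proved in \cite{DNS22} and, for broader initial data, in \cite{Mun25}. Systems with several types appear in \cite{NS20,FS23}, where each particle still interacts with a positive fraction of the population. At the other extreme, Guo and Yan \cite{GY25} treat locally finite graphs, for which the limit is not of McKean--Vlasov type. They assume a robustness condition that excludes infinite clusters of fragile particles.

For Lipschitz interactions, mean-field limits are known on very general networks of diverging degree; see \cite{CDG20,BCW23,JPS25}. For hitting-time interactions that are smoothed in time, Inglis and Talay \cite{IT15} proposed the condition $\sum_jA_{ij}^2\to0$ on row-normalised weights as sufficient for a homogeneous limit. A difficulty with their argument is discussed in \cite[Section 3.1]{FS23}. Our results show that for instantaneous contagion this condition is not sufficient, even when it holds uniformly in $i$.

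Static threshold cascades have a large literature, including \cite{Mor00,ACM16} in economics and finance. Nucleation in bootstrap percolation on lattices goes back to \cite{AL88}; see also \cite{CM02}. Sufficient conditions for majority bootstrap percolation to have its mean-field threshold were given by Balogh, Bollob\'as and Morris \cite{BBM09}, and finer results for high-dimensional graphs are in \cite{CEGK24}. We know of no earlier necessary and sufficient condition for the validity of \eqref{MV}, and of no earlier dichotomy of the kind in Theorem \ref{T:dich}.

\subsection{Summary of the main technical contributions}

Gronwall estimates are not available through blow-ups, and a union bound over the particles requires degrees much larger than $\log n$. We use three pathwise arguments instead.

First, we sort the particles by their mean-field default times into finitely many classes, and run one bootstrap percolation from each class. The union of these static cascades contains the whole dynamic cascade (Proposition \ref{P:compare}). The reason is the elementary fact that bootstrap closures are subadditive in the threshold.

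Second, for the converse, a static cascade must survive the Brownian motions, which carry some particles out of danger and could block it. We couple two copies of the cascade so that every obstacle in one copy is a seed in the other (Lemma \ref{L:obstacles}).

Third, on regular graphs we trace all atypical losses back to an exponentially sparse set of neighbourhoods. The greedy procedure for this is in the spirit of \cite{KW82}. We then cut these neighbourhoods into small pieces that are dominated by a product measure, in the spirit of \cite{LSS97}. This yields the dichotomy.

The monotone construction of least solutions, and the idea of perturbing them, come from \cite{CRS23}. The rising thresholds in Section \ref{S:examples} come from \cite{BBM09}.

\section{The criterion and the dichotomy}\label{S:main}

\subsection{Selecting the solutions}

Both \eqref{PS} and \eqref{MV} can have many solutions, and we work with those that have the fewest defaults. For a non-decreasing $\ell:[0,\infty)\to[0,\infty)$, put
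\[
\Psi_z[\ell](t)=F\Bigl(g(z,t)\ell(t)+\int_0^t\ell(s)\,d(-g(z,s))\Bigr),\qquad
M_i[\ell](t)=\sup_{s\le t}\bigl(\Psi_{z_i}[\ell](s)-Y_i(s)\bigr),
\]
and $\tau_i[\ell]=\inf\{t\ge0:\xi_i\le M_i[\ell](t)\}$. The function $\Psi_z[\ell]$ is non-decreasing. For right-continuous $\ell$ it is the feedback term in \eqref{PS}, with the convention $\ell(0-)=0$. In that case $\tau_i[\ell]$ is the default time under the loss $\ell$, and $\{\tau_i[\ell]\le t\}=\{\xi_i\le M_i[\ell](t)\}$. We write $M_z[\ell]$ for the corresponding quantity of a tagged particle. If $\ell=(\ell_z)_{z\in\Z}$ is a family, each particle uses the member of its own type.

With $C_\Psi=1\vee(\|F\|_{\rm Lip}\max_zg(z,0))$ and $a\ge0$, we have
\begin{equation}\label{lip}
\ell\le\ell'+a\ \text{ on }[0,t]\quad\Longrightarrow\quad
\Psi_z[\ell]\le\Psi_z[\ell']+C_\Psi a\ \text{ and }\ M_i[\ell]\le M_i[\ell']+C_\Psi a\ \text{ on }[0,t].
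\end{equation}

Solutions of \eqref{PS} correspond to fixed points of the monotone map
\[
\mathcal T(\varsigma)_i=\tau_i\Bigl[\sum_jA_{ij}\one_{\{\varsigma_j\le\,\cdot\,\}}\Bigr],\qquad\varsigma\in[0,\infty]^n .
\]
Iterate $\mathcal T$ from $(\infty,\dots,\infty)$. As $\mathcal T$ is non-anticipating, a coordinate that receives the earliest revised time in some iteration is never revised again. So the iteration stops after at most $n$ steps, at the greatest fixed point $\tau=(\tau_i)$. This is the greatest clearing solution, which is the one selected in \cite{FS23}. By monotonicity,
\begin{equation}\label{tarski}
\varsigma\le\mathcal T(\varsigma)\quad\Longrightarrow\quad\varsigma\le\tau .
\end{equation}

For the limit problem, set
\[
P_z[\ell](t)=\E\bigl[G_z(M_z[\ell](t))\mid B_0\bigr],\qquad
\Gamma[\ell]_z(t)=\int\kappa(z,\hat z)P_{\hat z}[\ell](t)\,d\varpi(\hat z).
\]
Given $\eps\ge0$, let $\ell^0=0$ and $\ell^{m+1}=\eps+\Gamma[\ell^m]$. Let $\Lambda^\eps$ be the right-continuous version of the increasing limit $\ell^\infty$. By Lemma \ref{L:basic} below, this is the least right-continuous solution of $\Lambda^\eps=\eps+\Gamma[\Lambda^\eps]$. Thus $\Lambda=\Lambda^0$ is the least solution of \eqref{MV}, and $\Lambda^\eps$ is the least solution after a shock of size $\eps$. The mean-field copies of the default times are
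\[
\bar\tau_i=\tau_i[\Lambda],\qquad\bar\tau_i^\eps=\tau_i[\Lambda^\eps]\le\bar\tau_i .
\]
A model is \emph{stable} if, almost surely, $\Lambda^\eps_z(t)\downarrow\Lambda_z(t)$ as $\eps\downarrow0$ for all $z$ and $t$. The following auxiliary result does not involve the network and is proved in Section \ref{S:stable}.

\begin{prop}[Stable models]\label{P:stable}
Every model with $\rho>0$ is stable. Every homogeneous Stefan model with $\rho=0$ is stable, and $\Lambda$ is then its unique physical solution.
\end{prop}

\subsection{A necessary and sufficient condition}

\begin{defn}[Mean-field property]
A sequence of networks has the \emph{mean-field property} if, for every stable model and every $T>0$,
\begin{equation}\label{MF}
\frac1n\sum_{i=1}^n\E\,|\tau_i\wedge T-\bar\tau_i\wedge T|\longrightarrow0 .
\end{equation}
\end{defn}

The $\bar\tau_i$ are independent given $B_0$ and the network, so \eqref{MF} is a form of conditional propagation of chaos. Together with (N1), it implies that $\frac1n\sum_i\one_{\{\tau_i\le t\}}$ converges to $\int\P(\tau_z\le t\mid B_0)\,d\varpi(z)$ in $L^1(\Omega\times[0,T])$. There is no restriction on $T$, so the convergence holds across all blow-ups.

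Given a threshold function $\vartheta:\Z\to(0,\infty)$ and seeds $S\subset[n]$, \emph{bootstrap percolation} activates $i$ as soon as its exposure to active nodes is at least $\vartheta(z_i)$. The final active set $\cl_\vartheta(S)$ is the smallest $C\supset S$ such that
\[
A_i(C)<\vartheta(z_i)\qquad\text{for all }i\notin C .
\]

\begin{defn}[Absence of nucleation]
A sequence of networks is \emph{nucleation-free} if
\[
\E\,\bigl|\cl_{Kp+\eta}(S_p)\setminus S_p\bigr|=o(n)\qquad\text{for every continuous }p:\Z\to[0,1]\text{ and every }\eta>0 .
\]
\end{defn}

In the homogeneous case, this says that seeds of density $p$ activate only $o(n)$ further nodes at any threshold $\theta>p$.

\begin{thm}[Percolation criterion]\label{T:main}
An admissible sequence of networks has the mean-field property if and only if it is nucleation-free. More precisely, the following hold for admissible networks.
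\begin{enumerate}[\upshape(i)]
\item For every model and every $T>0$, we have $\frac1n\sum_i\E(\tau_i\wedge T-\bar\tau_i\wedge T)^+\to0$.
\item If the networks are nucleation-free, then for every model and all $T,\eps>0$,
\begin{equation}\label{upper}
\frac1n\sum_{i=1}^n\E(\bar\tau_i^\eps\wedge T-\tau_i\wedge T)^+\longrightarrow0 .
\end{equation}
\item Otherwise, for each $\rho\in[0,1)$, there is a Stefan model whose initial densities are smooth and compactly supported in $(0,\infty)$, and for which \eqref{upper} fails for some $T,\eps>0$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) do not require stability. By (i), the mean-field model can err only by underestimating the losses.

\subsection{All or nothing on regular graphs}

By a $d$-regular graph we mean a loopless directed graph in which each node $i$ has a set $N(i)$ of $d$ neighbours and belongs to exactly $d$ of these sets. Undirected regular graphs are a special case. The associated homogeneous network is $J_{ij}=d^{-1}\one_{\{j\in N(i)\}}$.

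\begin{thm}[Dichotomy]\label{T:dich}
For any sequence of $d_n$-regular graphs with $d_n\to\infty$, exactly one of the following holds.
\begin{enumerate}[\upshape(A)]
\item For every $(\Z,\varpi,\kappa)$, the networks $A_{ij}=\kappa(z_i,z_j)J_{ij}$ with i.i.d.\ types of law $\varpi$ are admissible and nucleation-free. Hence they have the mean-field property.
\item There are $c>0$ and a subsequence along which the homogeneous networks $J$ satisfy both of the following.
\begin{enumerate}[\upshape(B1)]
\item For all sufficiently small $\theta>0$, with $p=e^{-c/\theta}$, we have $\liminf_n\frac1n\E|\cl_\theta(S_p)|\ge c$.
\item For every $\rho\in[0,1)$ and $\zeta>0$, there are $T>0$ and a Stefan model, with smooth initial density compactly supported in $(0,\infty)$, such that
\[
\P(\bar\tau_1\le T)\le\zeta\qquad\text{and}\qquad\liminf_n\frac1n\sum_{i=1}^n\P(\tau_i\le T)\ge c .
\]
\end{enumerate}
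\end{enumerate}
If the graphs are vertex-transitive and \textup{(B)} holds, then the lower limit in \textup{(B1)} tends to $1$ as $\theta\downarrow0$, and $c$ may be replaced by $1-\zeta$ in \textup{(B2)}.
\end{thm}

So the validity of the limit is a property of the graphs alone. The theorem is also a gap result for bootstrap percolation. Either the seed density needed for a macroscopic cascade is at least $\theta$ for every $\theta\in(0,1)$, or it is at most $e^{-c/\theta}$ for all small $\theta$. In particular, crude estimates are enough to verify (A). It suffices, for example, that $\limsup_n\frac1n\E|\cl_\theta(S_{\theta^{100}})|\to0$ as $\theta\downarrow0$.

\subsection{Concrete networks and the logarithmic threshold}

\begin{prop}[Checking the criterion]\label{P:examples}\mbox{}
\begin{enumerate}[\upshape(i)]
\item Networks are admissible and nucleation-free if \textup{(N1)} holds and $\E D_n\to0$, where
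\[
D_n=\frac1n\max_{U,V\subset[n]}\Bigl|\sum_{i\in U,\,j\in V}\Bigl(A_{ij}-\frac{\kappa(z_i,z_j)}{n}\Bigr)\Bigr| .
\]
\item Deterministic, homogeneous, doubly stochastic networks with $\max_{i,j}A_{ij}\to0$ are nucleation-free if there is a fixed $k\ge1$ such that
\begin{equation}\label{walk}
\max_i\ \max_{|U|\le C\log n}\ (A^k)_i(U)\longrightarrow0\qquad\text{for every }C>0 .
\end{equation}
\item Place $n$ nodes on a circle and join each to its $d_n$ nearest nodes, where $d_n<n$ is even and $d_n\to\infty$. These ring lattices are not nucleation-free if $\liminf d_n/\log n<\infty$.
\end{enumerate}
\end{prop}

\begin{cor}[The role of the degree]\label{C:degree}\mbox{}
\begin{enumerate}[\upshape(i)]
\item Let $d_n<n$ be even with $d_n\to\infty$. All sequences of $d_n$-regular graphs have the mean-field property if and only if $d_n/\log n\to\infty$.
\item Let the types satisfy \textup{(N1)} and let $d_n\to\infty$ with $d_n\bk\le n$. Given the types, draw each edge $ij$, $i\ne j$, independently with probability $d_n\kappa(z_i,z_j)/n$ and give it weight $1/d_n$. The edges may be directed or, for symmetric $\kappa$, undirected. These networks have the mean-field property.
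\item The tori $(\mathbb Z/L\mathbb Z)^D$ with $D\to\infty$, $L\geq2$ and $\log L\le D^{O(1)}$ satisfy \textup{(A)}. In particular, hypercubes do.
\end{enumerate}
\end{cor}

Proposition \ref{P:examples}(i) also covers the dense networks of \cite{FS23}. By the expander mixing lemma, it covers regular graphs for which the second singular value of $J$ tends to zero.

\begin{rem}[Sharpness]
If $d_n\ge\log n$ and $p=e^{-3/\theta}$ with $\theta\le1$, the Chernoff bound gives $\P(J_i(S_p)\ge\theta)\le(ep/\theta)^{\theta d_n}\le n^{-2}$. With high probability, no further node is then activated. Ring lattices with $d_n\sim2\log n$ therefore show that the order $1/\theta$ of the exponent in (B1) cannot be improved.

Tori whose dimension grows slowly enough compared with $L$ satisfy (B), since majority bootstrap percolation fills them from any positive density \cite{CM02}. So the condition in Theorem \ref{T:main} depends on the global size of a graph as well as on its local geometry.
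\end{rem}

\section{Convergence in the absence of nucleation}\label{S:conv}

In this section we prove parts (i) and (ii) of Theorem \ref{T:main}. Integration by parts defines $Y_z$ for each pair of Brownian paths. We may therefore fix a path $w$ of $B_0$ and work conditionally on $B_0=w$. This does not change the law of the network. The quantities in Theorem \ref{T:main} are bounded by $T$, so the conditioning is removed by dominated convergence.

\subsection{Properties of the fixed point map}

Let $\mathcal C$ be the set of bounded families $(\ell_z)$ of non-negative non-decreasing functions for which $z\mapsto\ell_z$ is continuous in the uniform norm. Call $\ell\in\mathcal C$ \emph{regular} if each $\ell_z$ is right-continuous.

\begin{lem}[The map $\Gamma$]\label{L:basic}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\Gamma$ is monotone and non-anticipating, maps $\mathcal C$ to $\mathcal C$, and preserves regularity. For $\ell\in\mathcal C$ and $a\ge0$, the map $z\mapsto\E[G_z(M_z[\ell](t)-a)\mid B_0]$ is continuous, uniformly for $t$ in bounded intervals.
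\item We have $P_z[\ell(\cdot+)](t)=P_z[\ell](t+)$. Moreover, $P_z[\ell^k](t)\to P_z[\ell](t)$ if $\ell^k\uparrow\ell$ pointwise, or if $\ell^k\downarrow\ell$ pointwise and the $\ell^k$ are regular.
\item $\Lambda^\eps$ is regular and $\Lambda^\eps=\eps+\Gamma[\Lambda^\eps]$. If $\lambda$ is regular and $\eps+\Gamma[\lambda]\le\lambda$ on $[0,T)$, then $\Lambda^\eps\le\lambda$ on $[0,T)$.
\item For regular $\ell$ and $T,h,\delta>0$, there is a partition $0=t_0<\dots<t_m=T$ of mesh at most $h$ such that $\Gamma[\ell]_z(t_k-)\le\Gamma[\ell]_z(t_{k-1})+\delta$ for all $z$ and $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed Brownian paths, $Y_z$ and $\Psi_z[\ell_z]$ are continuous in $z$, uniformly on bounded time intervals. Also $(z,x)\mapsto G_z(x)$ is continuous. Bounded convergence gives the continuity claim in (i). Next, $0\le\Gamma\le\bk$, and $|\Gamma[\ell]_z-\Gamma[\ell]_{z'}|\le\sup|\kappa(z,\cdot)-\kappa(z',\cdot)|$ for every $\ell$. Monotonicity and non-anticipation follow from \eqref{lip} with $a=0$.

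Since $g$ and $Y_z$ are continuous, $M_z[\ell(\cdot+)](t)=M_z[\ell](t+)$. This gives the first claim in (ii) and the preservation of regularity. The map $\Psi_z$ commutes with bounded pointwise limits, and suprema commute with increasing limits. In the decreasing case, the functions $\Psi_z[\ell^k]-Y_z$ are upper semi-continuous, so their maxima over $[0,t]$ decrease to the maximum of the limit. This proves (ii).

By (ii), both $\ell^\infty$ and its right-continuous version solve $\ell=\eps+\Gamma[\ell]$. They lie in $\mathcal C$, because the iterates share a modulus of continuity in $z$. For $\lambda$ as in (iii), induction gives $\ell^m\le\lambda$ on $[0,T)$, and we pass to the limit.

For (iv), the function $\mu=\int P_z[\ell]\,d\varpi(z)$ is right-continuous and non-decreasing. Choose the partition so that $\mu(t_k-)-\mu(t_{k-1})\le\delta/\bk$ for all $k$.
\end{proof}

The iterates are continuous functions of $w$, so $\Lambda^\eps$ is a measurable function of $B_0$.

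\subsection{The mean-field defaults do occur: proof of Theorem \ref{T:main}(i)}

Let $\ell^m$ be the iterates for $\eps=0$. We first show by induction on $m$ that
\begin{equation}\label{ind}
\frac1n\sum_i\E\sup_{t<T}\bigl(\ell^m_{z_i}(t)-L_i(t)\bigr)^+\longrightarrow0 .
\end{equation}
This is trivial for $m=0$. Suppose it holds for $m$, and fix $\delta>0$ and $t<T$. Put
\[
V=\Bigl\{j:\sup_{s<T}\bigl(\ell^m_{z_j}(s)-L_j(s)\bigr)>\delta\Bigr\},\qquad S=\{j:\xi_j+C_\Psi\delta\le M_j[\ell^m](t)\}.
\]
Then $\E|V|=o(n)$, and \eqref{lip} gives
\begin{equation}\label{SV}
S\setminus V\subset\{j:\tau_j\le t\}.
\end{equation}
Given the network, $S$ has the law of $S_p$ for a continuous $p$. The bound on the initial densities gives $p(z)\ge P_z[\ell^m](t)-C_0C_\Psi\delta$. Since $L_i(t)\ge A_i(S)-A_i(V)$, conditions (N2) and (N3) yield
\[
\limsup_n\frac1n\sum_i\E\bigl(\ell^{m+1}_{z_i}(t)-L_i(t)\bigr)^+\le\bk C_0C_\Psi\delta .
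\]
As $\delta$ is arbitrary, this limit is zero. Apply this at the points of a partition from Lemma \ref{L:basic}(iv), and use that $L_i$ is non-decreasing. We obtain \eqref{ind} for $m+1$.

By \eqref{SV} and the bound on the densities, we also have $\frac1n\sum_i\P(\tau_i[\ell^m]\le t<\tau_i)\to0$ for every $m$ and $t<T$. Using (N1), it follows that
\[
\limsup_n\frac1n\sum_i\P(\bar\tau_i\le t<\tau_i)\le\int\bigl(P_z[\Lambda](t)-P_z[\ell^m](t)\bigr)\,d\varpi(z).
\]
By Lemma \ref{L:basic}(ii), as $m\to\infty$ the right-hand side tends to $\mu(t+)-\mu(t)$, where $\mu=\int P_z[\ell^\infty]\,d\varpi(z)$. This vanishes for all but countably many $t$. Integrating over $t\in[0,T)$ completes the proof.\qed

\subsection{Comparison with static cascades: proof of Theorem \ref{T:main}(ii)}

The next proposition is a pathwise bound that holds on every finite network.

\begin{prop}[Static cascades contain the dynamic one]\label{P:compare}
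Fix $w$ and $T,\eps,h>0$. There are $\eta>0$ and continuous functions $p_1,\dots,p_m:\Z\to[0,1]$, none of them depending on the network, with the following property. On every network there are random sets $S_1,\dots,S_m$ such that $S_k$ has the law of $S_{p_k}$ given the network, and
\[
\frac1n\sum_i(\bar\tau^\eps_i\wedge T-\tau_i\wedge T)^+\le h+\frac Tn\sum_{k=1}^m\bigl|\cl_{Kp_k+\eta}(S_k)\setminus S_k\bigr| .
\]
\end{prop}

\begin{proof}
Write $\lambda=\Lambda^\eps$. Take a partition from Lemma \ref{L:basic}(iv) for $\lambda$, with mesh at most $h$ and $\delta=\eps/2$. Set $\eta=\eps/(2m)$ and
\[
S_k=\{j:\bar\tau^\eps_j\in[t_{k-1},t_k)\},\qquad p_k(z)=P_z[\lambda](t_k-)-P_z[\lambda](t_{k-1}-),\qquad C_k=\cl_{Kp_k+\eta}(S_k),
\]
where $P_z[\lambda](0-)=0$. The $p_k$ are continuous by Lemma \ref{L:basic}(i), and the $S_k$ have the stated laws. Define
\[
\varsigma_i=\min\bigl(\{t_{k-1}:i\in C_k\}\cup\{T\}\bigr),\qquad L_i^*(s)=\sum_jA_{ij}\one_{\{\varsigma_j\le s\}} .
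\]

We claim that $\varsigma\le\mathcal T(\varsigma)$. Fix $i$ and $t<\varsigma_i$, and let $k$ be such that $t\in[t_{k-1},t_k)$. Then $i$ lies in none of $C_1,\dots,C_k$. This has two consequences: $\bar\tau^\eps_i\ge t_k>t$, and
\[
A_i(C_r)<Kp_r(z_i)+\eta\qquad\text{for all }r\le k.
\]
Let $s\le t$, say $s\in[t_{l-1},t_l)$ with $l\le k$. Then $\{j:\varsigma_j\le s\}=C_1\cup\dots\cup C_l$, and so
\[
L_i^*(s)\le\sum_{r\le l}A_i(C_r)\le\Gamma[\lambda]_{z_i}(t_l-)+\frac\eps2\le\Gamma[\lambda]_{z_i}(t_{l-1})+\eps\le\lambda_{z_i}(s).
\]
By \eqref{lip}, $M_i[L_i^*](t)\le M_i[\lambda](t)<\xi_i$. Hence $\mathcal T(\varsigma)_i>t$, which proves the claim.

Now \eqref{tarski} gives $\tau\ge\varsigma$. If $i$ lies in none of the sets $C_k\setminus S_k$, then $\varsigma_i\ge\bar\tau_i^\eps\wedge T-h$. Each of the remaining particles contributes at most $T$ to the sum.
\end{proof}

For nucleation-free networks, take expectations in Proposition \ref{P:compare}, let $n\to\infty$, and then let $h\downarrow0$. This proves part (ii).

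If the model is also stable, (N1) and Lemma \ref{L:basic} give
\[
\lim_n\frac1n\sum_i\E(\bar\tau_i\wedge T-\bar\tau_i^\eps\wedge T)=\int\!\!\int_0^T\bigl(P_z[\Lambda^\eps](t)-P_z[\Lambda](t)\bigr)\,dt\,d\varpi(z),
\]
and the right-hand side tends to zero as $\eps\downarrow0$. Together with (i) and (ii), this yields \eqref{MF}. So admissible nucleation-free networks have the mean-field property.

\section{Failure of the limit under nucleation}\label{S:fail}

Our models have no defaults at time zero. By the time a cascade starts, some particles have therefore moved far from the origin. We model these as immune nodes.

\subsection{Bootstrap percolation with immune nodes}

For $S,I\subset[n]$, let $\cl^I_\vartheta(S)$ be the smallest $C\supset S\setminus I$ such that $A_i(C)<\vartheta(z_i)$ for all $i\notin C\cup I$. This set increases with $S$, and decreases with $I$ and $\vartheta$.

Suppose that, independently given the network, each node $j$ is in $S$ with probability $p(z_j)$, in $I$ with probability $q$, and in neither set otherwise. Here $q$ is a constant and $p+q\le1$. Put
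\[
\Pi_i(p,q,\vartheta)=\P\bigl(i\in\cl^I_\vartheta(S)\mid\text{network}\bigr).
\]
This is non-decreasing in $p$, and non-increasing in $q$ and $\vartheta$.

\begin{lem}[Immune nodes cannot stop a cascade]\label{L:obstacles}\mbox{}
\begin{enumerate}[\upshape(i)]
\item If $p\le1/2$ and $q\le1/4$, then $\Pi_i(2p,0,2\vartheta)\le2\,\Pi_i(p+q,q,\vartheta)$.
\item If $M\in\mathbb N$, $p+q\le1$ and $Mp+q^M\le1$, then $1-\Pi_i(Mp,q^M,\vartheta)\le(1-\Pi_i(p,q,\vartheta))^M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Assign each node $j$ to one of two disjoint sets $S^1,S^2$ with probability $p(z_j)$ each. Independently, assign it to one of two disjoint sets $I^1,I^2$ with probability $q$ each. Do this independently for all nodes, and let
\[
C^1=\cl^{I^1}_\vartheta(S^1\cup I^2),\qquad C^2=\cl^{I^2}_\vartheta(S^2\cup I^1).
\]
Then $I^2\subset C^1$ and $I^1\subset C^2$, so $C^1\cup C^2$ contains $S^1\cup S^2\cup I^1\cup I^2$. A node $i\notin C^1\cup C^2$ is thus immune in neither copy, and
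\[
A_i(C^1\cup C^2)\le A_i(C^1)+A_i(C^2)<2\vartheta(z_i).
\]
Hence $\cl_{2\vartheta}(S^1\cup S^2)\subset C^1\cup C^2$. In each copy, a node is immune with probability $q$, and is a non-immune seed with probability at most $p+q$. The claim follows.

(ii) Take $M$ independent copies $(S^r,I^r)$, and let $S=\bigcup_rS^r$ and $I=\bigcap_rI^r$. Then $\cl^I_\vartheta(S)$ contains each $\cl^{I^r}_\vartheta(S^r)$. A node is in $S$ with probability at most $Mp$, and in $I$ with probability $q^M$.
\end{proof}

\subsection{Realising a static cascade in a Stefan model}

\begin{lem}[Realisation]\label{L:realise}
Let $\rho\in[0,1)$, $\eta>0$ and $0<q\le\eta/(8\bk)$, and let $p\ge0$ be continuous with $p+q\le1$. Then there are a Stefan model with smooth initial densities compactly supported in $(0,\infty)$, constants $T,\eps>0$, and an event $E\in\sigma(B_0)$ with $\P(E)\ge1-q$, such that the following holds. On $E$, for every network and every $i$,
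\begin{align*}
\P(\tau_i\le T/2\mid B_0,\textup{network})&\ge\Pi_i(p,q,Kp+\eta),\\
\P(\bar\tau_i^\eps<T\mid B_0,\textup{network})&\le p(z_i)+2q .
\end{align*}
\end{lem}

\begin{proof}
Let $\alpha=1$, $\vartheta=Kp+\eta$ and $\gamma=\eta/8$. Choose first $T$ and then $a>0$ so small that the event
\[
R_i=\Bigl\{\sup_{s\le T}|W_i(s)|\le\gamma,\ \ \inf_{s\le T/2}W_i(s)\le-2a\Bigr\}
\]
has probability at least $1-q^2$. By Markov's inequality, $E=\{\P(R_i^c\mid B_0)\le q\}$ has probability at least $1-q$. This event does not depend on $i$.

A particle of type $z$ starts \emph{low} with probability $p(z)+q$, from a fixed smooth density supported in $[a,2a]$. Otherwise it starts \emph{high}, from a translate of a fixed smooth density, supported in $[\vartheta(z)-2\gamma,\vartheta(z)-\gamma]$. These laws satisfy Assumption \ref{A:model}.

Let $I$ be the set of $i$ for which $R_i$ fails, and let $S$ be the set of low particles outside $I$. Condition on the network and on a path of $B_0$ in $E$. The states of the nodes are then independent, with $\P(i\in I)\le q$ and $\P(i\in S)\ge(p(z_i)+q)(1-q)\ge p(z_i)$. The set $D=\{i:\tau_i\le T/2\}$ contains $S$. If $i\notin D\cup I$, then $i$ is high and
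\[
0<X_i(T/2)=\xi_i+W_i(T/2)-A_i(D)\le\vartheta(z_i)-A_i(D).
\]
Hence $D\supset\cl^I_\vartheta(S)$, which gives the first bound.

For the second bound, let $\eps=\eta/4$ and consider the family $\lambda_z=Kp(z)+\eta/2$, which is constant in time. On $R_i$, a high particle satisfies $\xi_i+W_i\ge\vartheta(z_i)-3\gamma>\lambda_{z_i}$ on $[0,T]$. So $P_z[\lambda](T)\le p(z)+2q$ on $E$, and
\[
\eps+\Gamma[\lambda]\le\eta/4+Kp+2q\bk\le\lambda\qquad\text{on }[0,T].
\]
Lemma \ref{L:basic}(iii) gives $\Lambda^\eps\le\lambda$ on $[0,T)$, and the second bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(iii)}

Suppose that $\E|\cl_{Kp+\eta}(S_p)\setminus S_p|\ge cn$ along a subsequence, for some $p$, $\eta$ and $c\in(0,1]$. Let $q=\min\{\eta/(32\bk),\,c/12\}$ and $p'=p/2+q$. Then $Kp'+\eta/4\le(Kp+\eta)/2$, so Lemma \ref{L:obstacles}(i) gives
\[
\Pi_i(p',q,Kp'+\eta/4)\ge\tfrac12\,\Pi_i(p,0,Kp+\eta)=\tfrac12p(z_i)+\tfrac12\pi_i,
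\]
where $\pi_i=\P(i\in\cl_{Kp+\eta}(S_p)\setminus S_p\mid\text{network})$.

Apply Lemma \ref{L:realise} with $p'$, $\eta/4$ and $q$. On $E$, the conditional probability of $\{\bar\tau_i^\eps<T\}$ is at most $p(z_i)/2+3q$. Therefore
\[
\P(\tau_i\le T/2,\ \bar\tau_i^\eps\ge T\mid B_0,\text{network})\ge\tfrac12\pi_i-3q\qquad\text{on }E.
\]
Along the subsequence, the left-hand side of \eqref{upper} is thus at least $(1-q)\,cT/8$. This proves (iii).

For $\rho>0$, this model is stable by Proposition \ref{P:stable}. Since $\bar\tau_i\ge\bar\tau_i^\eps$, the convergence \eqref{MF} fails as well. This completes the proof of Theorem \ref{T:main}.\qed

\section{The dichotomy for regular graphs}\label{S:dich}

In this section $d=d_n$, and closures refer to the homogeneous network $J$ unless we write $\cl^A$. We use repeatedly that
\begin{equation}\label{subadd}
\cl_{\theta_1+\dots+\theta_m}(S^1\cup\dots\cup S^m)\subset\cl_{\theta_1}(S^1)\cup\dots\cup\cl_{\theta_m}(S^m).
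\end{equation}
Indeed, the set on the right contains the seeds, and any node outside it has exposure less than $\theta_1+\dots+\theta_m$ to it.

We also use a standard comparison. If a random set contains each node $i$ with conditional probability at most $q$, given its intersection with $[i-1]$, then it is stochastically dominated by $S_q$.

For $\Phi\subset[n]$, write $N(\Phi)=\bigcup_{i\in\Phi}N(i)$. For $a>0$, let $Q_a=N(\Phi)$, where $\Phi$ contains each node independently with probability $e^{-ad}$. The two alternatives in Theorem \ref{T:dich} will correspond to the validity or failure of
\begin{equation}\label{star}
\E|\cl_\delta(Q_a)|=o(n)\qquad\text{for all }a,\delta>0 .
\end{equation}

\subsection{Locating the atypical nodes}

\begin{lem}[A sparse cause for all large deviations]\label{L:finger}
Let $f_1,\dots,f_n$ be independent with values in $[0,1]$, and let $\delta\in(0,1]$. There is a random set $Q$, stochastically dominated by $Q_{2\delta^2}$, such that for every $i$,
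\[
\sum_jJ_{ij}(f_j-\E f_j)\ge2\delta\quad\Longrightarrow\quad J_i(Q)\ge\delta .
\]
\end{lem}

\begin{proof}
We build a set $\Phi$ by inspecting $i=1,\dots,n$ in turn. Let $U_i=N(\Phi\cap[i-1])$, and put $i$ in $\Phi$ if and only if the event
\[
E_i=\Bigl\{\sum_{j\in N(i)\setminus U_i}(f_j-\E f_j)\ge\delta d\Bigr\}
\]
occurs. Let $Q=N(\Phi)$.

Suppose $\sum_jJ_{ij}(f_j-\E f_j)\ge2\delta$. If $i\in\Phi$, then $J_i(Q)=1$. If $i\notin\Phi$, the terms with $j\in N(i)\cap U_i$ sum to more than $\delta d$. Each term is at most $1$, so again $J_i(Q)\ge\delta$.

For the domination, fix $\Phi_0\subset[i-1]$, and let $U_1,\dots,U_i$ and $E_1,\dots,E_i$ be defined with $\Phi_0$ in place of $\Phi$. Then
\[
\{\Phi\cap[i-1]=\Phi_0\}=\bigcap_{l\in\Phi_0}E_l\ \cap\bigcap_{l\in[i-1]\setminus\Phi_0}E_l^c .
\]
The events $E_l$ with $l\in\Phi_0$ depend only on $(f_j)_{j\in U_i}$. Once these variables are frozen, the displayed event is decreasing in the remaining ones. The event $E_i$ is increasing and depends only on the remaining variables. The inequalities of Harris and Hoeffding therefore give
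\[
\P\bigl(i\in\Phi\mid\Phi\cap[i-1]=\Phi_0\bigr)\le\P(E_i)\le e^{-2\delta^2d},
\]
which proves the domination.
\end{proof}

\begin{prop}[First alternative]\label{P:A}
If \eqref{star} holds, then so does \textup{(A)}.
\end{prop}

\begin{proof}
Condition (N1) is the law of large numbers. Given $z_i$, the variable $A_i(S_p)$ is an average of $d$ independent bounded variables with mean $Kp(z_i)$, which gives (N2). The column sums of $A$ are at most $\bk$, which gives (N3).

Fix $p$ and $\eta\in(0,1]$, write $S=S_p$, and put $\delta=\eta/(8\bk)$. Choose a finite set $\Z_0\subset\Z$ such that every $z$ has some $y\in\Z_0$ with $\sup|\kappa(z,\cdot)-\kappa(y,\cdot)|\le\eta/8$. For each $y\in\Z_0$, the variables
\[
f_j^y=\kappa(y,z_j)\one_{\{j\in S\}}/\bk,\qquad j\in[n],
\]
are i.i.d.\ in $[0,1]$ with mean $Kp(y)/\bk$. Let $Q^y$ be the set that Lemma \ref{L:finger} provides for them, and let $C=\cl_\delta(\bigcup_yQ^y)$.

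If $A_i(S)\ge Kp(z_i)+\eta/2$, then $\sum_jJ_{ij}(f^y_j-\E f_j^y)\ge\eta/(4\bk)=2\delta$ for some $y$. Hence $J_i(Q^y)\ge\delta$ and $i\in C$. So every $i\notin C$ satisfies
\[
A_i(S\cup C)\le A_i(S)+\bk J_i(C)<Kp(z_i)+\eta/2+\eta/8 .
\]
It follows that $\cl^A_{Kp+\eta}(S)\subset S\cup C$. By \eqref{subadd}, Lemma \ref{L:finger} and \eqref{star},
\[
\E|C|\le|\Z_0|\ \E\bigl|\cl_{\delta/|\Z_0|}(Q_{2\delta^2})\bigr|=o(n).\qedhere
\]
\end{proof}

\subsection{Replacing neighbourhoods by independent seeds}

\begin{lem}[Splitting]\label{L:split}
Fix $a,\delta>0$ and $m\in\mathbb N$ with $q:=e^{-am/4}\le1/2$. For all large $n$ and all $i$,
\[
\P\bigl(i\in\cl_\delta(Q_a)\bigr)\le m\,\Pi_i(2q,0,\delta/m).
\]
\end{lem}

\begin{proof}
Let $d\ge m$, and partition each $N(l)$ into blocks $N^1(l),\dots,N^m(l)$ of size at most $2d/m$. With $\Phi$ as in the definition of $Q_a$, put $Q^r=\bigcup_{l\in\Phi}N^r(l)$. By \eqref{subadd}, we have $\cl_\delta(Q_a)\subset\bigcup_r\cl_{\delta/m}(Q^r)$. It therefore suffices to show that each $Q^r$ is stochastically dominated by $S_{2q}$.

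Let $S=Q^r\cup S_q$, with $S_q$ independent of $\Phi$. Fix a node $x$ and a set $V\subset[n]\setminus\{x\}$. For any $l$, the law of $S$ given $\{l\in\Phi\}$ equals its law given $\{N^r(l)\subset S_q\}$, since both are the unconditional law of $S\cup N^r(l)$. Hence
\[
\P(S\setminus\{x\}=V)\ge q^{2d/m}\,\P(S\setminus\{x\}=V\mid l\in\Phi).
\]
By Bayes' rule,
\[
\P(l\in\Phi\mid S\setminus\{x\}=V)\le e^{-ad}q^{-2d/m}=e^{-ad/2}.
\]
The node $x$ lies in at most $d$ of the blocks $N^r(l)$, and the event $\{x\in S_q\}$ is independent of $S\setminus\{x\}$. So, for large $n$,
\[
\P(x\in S\mid S\setminus\{x\}=V)\le q+d\,e^{-ad/2}\le2q .
\]
The same bound holds given $S\cap[x-1]$, by averaging. Thus $S$, and with it $Q^r$, is dominated by $S_{2q}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:dich}}

Statement (B1) contradicts (A) in the homogeneous case, because $e^{-c/\theta}<\min\{\theta,c\}$ for small $\theta$. In view of Proposition \ref{P:A}, it remains to prove (B) when \eqref{star} fails. There are then $a,\delta,c_0>0$ and a subsequence along which
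\[
\frac1n\sum_i\pi_i\ge c_0,\qquad\text{where }\pi_i=\P\bigl(i\in\cl_\delta(Q_a)\bigr).
\]

Let $m$ be large and $q=e^{-am/4}$. By Lemmas \ref{L:split} and \ref{L:obstacles}(i), for large $n$ we have
\[
\Pi_i\bigl(2q,q,\delta/(2m)\bigr)\ge\pi_i/(2m).
\]
Set $p_m=2m^2q$, $q_m=q^{m^2}$ and $\theta_m=\delta/(2m)$. Lemma \ref{L:obstacles}(ii) with $M=m^2$ gives
\[
\Pi_i(p_m,q_m,\theta_m)\ge1-e^{-m\pi_i/2}\ge\pi_i/2,
\]
where the last step uses concavity and $m\ge2$. For vertex-transitive graphs, $\pi_i$ does not depend on $i$, so $\pi_i\ge c_0$. Along the subsequence we therefore have
\begin{equation}\label{boost}
\liminf_n\frac1n\sum_i\Pi_i(p_m,q_m,\theta_m)\ge
\begin{cases}c_0/2&\text{in general},\\ 1-e^{-mc_0/2}&\text{for vertex-transitive graphs}.\end{cases}
\end{equation}
Put $c=\min\{c_0/4,\ a\delta/16\}$.

For (B1), given a small $\theta$, take $m=\lfloor\delta/(2\theta)\rfloor$. Then $\theta\le\theta_m$ and $p_m\le e^{-c/\theta}$. The claim follows from \eqref{boost} and the monotonicity of $\Pi_i$.

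For (B2), apply Lemma \ref{L:realise} with $p=p_m$, $q=q_m$ and $\eta=\theta_m-p_m$. Its hypotheses hold for large $m$. In the resulting model,
\[
\P(\bar\tau_1\le T/2)\le p_m+3q_m,\qquad\P(\tau_i\le T/2)\ge(1-q_m)\,\Pi_i(p_m,q_m,\theta_m).
\]
Take $m$ large, use \eqref{boost}, and rename $T/2$ as $T$. The statements for vertex-transitive graphs follow in the same way from the second line of \eqref{boost}.\qed

\section{Verifying the criterion}\label{S:examples}

\subsection{Proof of Proposition \ref{P:examples}}

\emph{Part (i).} Let $\bar A_{ij}=\kappa(z_i,z_j)/n$. For every $V\subset[n]$ we have
\begin{equation}\label{cut}
\sum_i|A_i(V)-\bar A_i(V)|\le2nD_n .
\end{equation}
Write $S=S_p$. By (N1), Chebyshev's inequality and the uniform continuity of $\kappa$, the bounded variable $R_n=\max_i|\bar A_i(S)-Kp(z_i)|$ tends to zero in probability. Together with \eqref{cut}, this gives (N2) and (N3).

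Fix $\eta>0$ and $0<\delta<\eta/\bk$. Activate the nodes of $\cl_{Kp+\eta}(S)\setminus S$ one at a time. Suppose there are at least $k=\lceil\delta n\rceil$ of them, and let $U$ consist of the first $k$. Every $i\in U$ has $A_i(S\cup U)\ge Kp(z_i)+\eta$. Summing over $U$ and using \eqref{cut}, we get
\[
\eta\le2D_n/\delta+R_n+\bk(\delta+1/n).
\]
The probability of this event tends to zero. As $\delta$ can be taken arbitrarily small, the networks are nucleation-free.

\medskip
\emph{Part (ii).} Fix $\theta>p$, and put $\eta=(\theta-p)/k$. Following \cite{BBM09}, we run $k$ rounds with rising thresholds. Let $C_0=S=S_p$, and for $m=1,\dots,k$ let
\[
\Delta_m=\{i\notin C_{m-1}:A_i(C_{m-1})\ge p+m\eta\},\qquad C_m=C_{m-1}\cup\Delta_m .
\]
If $m\ge2$ and $i\in\Delta_m$, then $A_i(C_{m-2})<p+(m-1)\eta$, and so $A_i(\Delta_{m-1})>\eta$. With $h_j=(A_j(S)-p)^+$, induction gives the coordinatewise bound
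\[
\one_{\Delta_m}\le\eta^{-m}A^{m-1}h .
\]
Since $\E h_j\le(\max_{i,l}A_{il})^{1/2}\to0$, we obtain $\E|C_k\setminus S|=o(n)$. If $\Delta_k$ is empty, then $\cl_\theta(S)\subset C_{k-1}$. It thus suffices to show that $\Delta_k$ is empty with high probability.

The variable $\phi_i=(A^{k-1}h)_i$ is a non-decreasing function of $S$. Adding or removing the seed $l$ changes it by at most $(A^k)_{il}$. Let $C=4\eta^{-2k}$ and $U_i=\{l:(A^k)_{il}>1/(C\log n)\}$, so that $|U_i|\le C\log n$. Let $\phi_i'$ be the value of $\phi_i$ at $S\setminus U_i$. By \eqref{walk}, uniformly in $i$,
\[
\phi_i\le\phi_i'+o(1),\qquad\E\phi_i'\le\E\phi_i=o(1),\qquad\sum_{l\notin U_i}\bigl((A^k)_{il}\bigr)^2\le\frac1{C\log n}.
\]
For large $n$, McDiarmid's inequality now yields
\[
\P(i\in\Delta_k)\le\P(\phi_i'-\E\phi_i'\ge\eta^k/2)\le\exp\bigl(-\tfrac12\eta^{2k}C\log n\bigr)=n^{-2}.
\]
A union bound over $i$ finishes the proof.

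\medskip
\emph{Part (iii).} Pass to a subsequence with $d_n\le C\log n$. Choose $\theta\le1/2$ with $2C\theta\log(2/\theta)\le1/2$, and let $p=\theta/2$ and $s=\lceil\theta d_n\rceil\le d_n/2$. A run of $s$ consecutive active nodes activates the next node, and hence the whole circle. For large $n$ we have $s\le2\theta d_n$, so a given run consists of seeds with probability $p^s\ge n^{-1/2}$. There are $\lfloor n/s\rfloor$ disjoint runs and $s=O(\log n)$. Thus $\cl_\theta(S_p)=[n]$ with high probability.\qed

\subsection{Proof of Corollary \ref{C:degree}}

For (i), if $d_n/\log n\to\infty$, then \eqref{walk} holds with $k=1$. Otherwise the ring lattice is admissible but not nucleation-free. In both cases Theorem \ref{T:main} applies.

For (ii), condition on the types and fix $U$ and $V$. The sum $\sum_{i\in U,j\in V}A_{ij}$ consists of independent terms bounded by $2/d_n$, with total variance at most $4\bk n/d_n$. Its mean differs from $\sum_{i\in U,j\in V}\kappa(z_i,z_j)/n$ by at most $\bk$. By Bernstein's inequality, it deviates from its mean by more than $tn$ with probability at most $2\exp(-c\,nd_nt^2/(1+t))$, where $c=c(\bk)>0$. A union bound over the $4^n$ pairs $(U,V)$ gives $\E D_n\to0$.

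For (iii), fix $k$ with $\log n=D\log L=o(D^k)$. With probability at least $1-k^2/D$, the first $k$ steps of the simple random walk use distinct coordinates. The probability of doing so and ending at a given node is at most $k!/D^k$. Hence
\[
(J^k)_i(U)\le k^2/D+|U|\,k!/D^k,
\]
and \eqref{walk} holds. The homogeneous networks are therefore nucleation-free, which excludes (B).\qed

\section{Stability under small shocks}\label{S:stable}

Here we prove Proposition \ref{P:stable}. Write $\Lambda^+=\lim_{\eps\downarrow0}\Lambda^\eps\ge\Lambda$. A decreasing limit of right-continuous non-decreasing functions is right-continuous, and $\Lambda^+=\Gamma[\Lambda^+]$ by Lemma \ref{L:basic}(ii). We use a superscript $w$ to indicate the path of $B_0$.

We begin with a bound for small times. Fix $\gamma$ with $1/2<\gamma<(1+\beta)/2$. For small $s>0$, let
\[
a=s^\gamma,\qquad E_s=\Bigl\{w:\sup_{r\le s}|w(r)|\le s^{1/2}\log(1/s)\Bigr\},
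\]
so that $\P(B_0\in E_s)\to1$ as $s\downarrow0$. Integration by parts gives
\[
M_z[a](s)\le C\Bigl(a+s+\sup_{r\le s}|w(r)|+\sup_{r\le s}|B(r)|\Bigr),
\]
where $B$ is the idiosyncratic noise of the tagged particle. Since $G_z(x)\le C_0x^{1+\beta}$ for $x\geq0$, we obtain, for small $s$,
\begin{equation}\label{small}
\Gamma^w[a]_z(s)\le C\bigl(s^{1/2}\log(1/s)\bigr)^{1+\beta}\le a/2\qquad\text{for all }w\in E_s\text{ and }z\in\Z .
\end{equation}

\subsection{With common noise}

Let $\rho>0$. We absorb the shock into a small Cameron--Martin shift of $B_0$. Put
\[
h(t)=c_1a\,\frac{t\wedge s}{s},\qquad c_1=\frac{C_\Psi}{\rho\min_{\Z\times[0,1]}\sigma}.
\]
Then $Y_z^{w-h}(t)\le Y_z^w(t)-C_\Psi a$ for $t\ge s$. Let $\tilde\Lambda=\Lambda^{w-h}$ be the least solution for the path $w-h$, and let $\lambda=a+\one_{[s,\infty)}\tilde\Lambda$. As $\lambda\le a+\tilde\Lambda$, the bound \eqref{lip} gives
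\[
M_z^w[\lambda](t)\le\max\bigl\{M^w_z[a](s),\ M_z^{w-h}[\tilde\Lambda](t)\bigr\}\qquad\text{for }t\ge s .
\]
Let $w\in E_s$. By \eqref{small}, we get $\Gamma^w[\lambda]\le a/2+\tilde\Lambda$ on $[s,\infty)$, and $\Gamma^w[\lambda]\le a/2$ on $[0,s)$. So $\eps+\Gamma^w[\lambda]\le\lambda$ for $\eps\le a/2$, and Lemma \ref{L:basic}(iii) yields
\[
\Lambda^{+,w}\le a+\Lambda^{w-h}\qquad\text{for }w\in E_s .
\]

By the Cameron--Martin formula and Pinsker's inequality, the total variation distance between the laws of $B_0$ and $B_0-h$ is at most $\|h'\|_{L^2}=c_1s^{\gamma-1/2}$. This tends to zero with $s$. Since $\Lambda$ and $\Lambda^+$ are bounded by $\bk$, we conclude that $\E\Lambda_z^+(t)\le\E\Lambda_z(t)$. Thus $\Lambda^+_z(t)=\Lambda_z(t)$ almost surely, for each $z$ and $t$. Right-continuity in $t$ and continuity in $z$ give the equality for all $z$ and $t$ simultaneously.

\subsection{The supercooled Stefan problem}

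Now consider a homogeneous Stefan model with $\rho=0$. A right-continuous solution $\ell$ of \eqref{MV}, with tagged particle $X$ and default time $\tau$, is called \emph{physical} if, for every $t\ge0$,
\begin{equation}\label{phys}
\ell(t)-\ell(t-)=\inf\{x>0:\P(\tau\ge t,\ X(t-)\le\alpha x)<x\}.
\end{equation}
We use two known results. Every c\`adl\`ag solution satisfies \eqref{phys} with `$\ge$' in place of equality \cite[Proposition 1.2]{HLS19}. There is at most one physical solution if $V_0(x)\le\alpha^{-1}-cx^k$ near $0$ for some $c>0$ and $k\in\mathbb N$ \cite[Corollary 1.8]{Mun25}. The latter condition follows from Assumption \ref{A:model}. It therefore suffices to prove `$\le$' in \eqref{phys} for both $\Lambda^+$ and $\Lambda$.

By \eqref{small} and Lemma \ref{L:basic}(iii), we have $\Lambda^+(0)=\Lambda(0)=0$, so let $t>0$. Suppose the inequality fails for $\Lambda^+$. Then there is $x\in(0,\Lambda^+(t)-\Lambda^+(t-))$ with $\P(\tau\ge t,X(t-)\le\alpha x)<x$. Put $y=\Lambda^+(t-)+x$ and $\ell=\Lambda^+\wedge y$. Then
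\[
\Gamma[\ell](t)=\Lambda^+(t-)+\P(\tau\ge t,\ X(t-)\le\alpha x)<y,
\]
and by right-continuity $\Gamma[\ell](t')<y$ for some $t'>t$.

For $r<t$ and small $\eps$, the function $\lambda=\Lambda^\eps\one_{[0,r)}+y\one_{[r,\infty)}$ is regular. It decreases to $\ell$ as first $\eps\downarrow0$ and then $r\uparrow t$. By Lemma \ref{L:basic}(ii), we can choose $r$ and $\eps$ so that $\eps+\Gamma[\lambda](t')\le y$. On $[0,r)$ we have $\eps+\Gamma[\lambda]=\lambda$, so $\eps+\Gamma[\lambda]\le\lambda$ on all of $[0,t')$. Lemma \ref{L:basic}(iii) gives $\Lambda^\eps(t)\le y<\Lambda^+(t)$, a contradiction.

For $\Lambda$, the same argument applies with $\eps=0$ and $\lambda=\Lambda\wedge y$. This recovers the result of \cite{CRS23} that the least solution is physical. Hence $\Lambda^+=\Lambda$.\qed

\section{Some directions for future research}

When there is nucleation, our results show that \eqref{MV} fails for some models, but they do not say what replaces it. Ring lattices of degree proportional to $\log n$ are a natural first case. There one expects the time of collapse to be set by a large deviation cost.

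The criterion of Theorem \ref{T:main} allows arbitrary weights, whereas Theorem \ref{T:dich} is proved only for regular graphs. Lemma \ref{L:split} uses both the size of the neighbourhoods and the number of neighbourhoods that contain a given node. We do not know whether the dichotomy holds for all admissible networks.

Finally, without common noise we have verified stability only for homogeneous Stefan models. For the other models with $\rho=0$, Theorem \ref{T:main} places the default times on a nucleation-free network between those generated by $\Lambda$ and by $\Lambda^+$. Convergence follows whenever these two solutions coincide, which is a question about \eqref{MV} alone.

\end{document}
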